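\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Lum}{\mathcal{L}}

\begin{document}

\title{How good can a long-baseline neutrino experiment be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long-baseline experiments are usually ranked by simulating a few setups at equal exposure. For the measurement of the CP phase $\delta$, we optimize analytically over all setups. We define a quantity $Q$, fixed by the unoscillated event spectrum, such that the Fisher information on $\delta$ in the appearance channel is at most $Q$ and its average over $\delta$ is at most $Q/2$. These limits are exact in the three-flavor theory, for any beam, detector arrangement and matter profile. For pion beams, $Q$ is at most an explicit constant times the exposure. The limits are nearly attained: at every baseline up to 1450~km, an ideal beam with four energies has information at least $0.44\,Q$ for all $\delta$. This fixes the best possible worst-case error at given $Q$ to within 7\%, and no experiment is optimal both for this error and for the discovery of CP violation. With the leading-order vacuum probability, a suitable wide band beam has at least 83\% of the optimal information. If a flat background is present, the optimum lies instead where the atmospheric oscillation is at half height, and we determine it to about 3\%.
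\end{abstract}

\section{Introduction}

Now that $\theta_{13}$ is known, the phase $\delta$ is the main target of accelerator neutrino experiments. Hyper-Kamiokande and DUNE expect errors of $6^\circ$--$7^\circ$ if CP is conserved and $18^\circ$--$20^\circ$ if it is maximally violated~\cite{HK,review}. It is natural to ask how much any other arrangement of beams and detectors could gain with the same resources.

Barger, Huber, Marfatia and Winter~\cite{BHMW,BHMW0} measured these resources by the \emph{exposure} $\Lum$, the product of detector mass, target power and running time. They simulated three superbeam concepts and concluded that an on-axis wide band beam (WBB) is the best of them, and that it can rival a neutrino factory if $\theta_{13}$ is large. Later simulations optimized the baseline~\cite{Bass}, made the case for the second oscillation maximum~\cite{second}, and explored harder spectra without antineutrinos~\cite{Ciuffoli}. Each such study searches within a chosen family of setups.

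Several approximate scaling laws are also known. Marciano~\cite{Marciano} showed that the figure of merit for the CP asymmetry is roughly independent of $\theta_{13}$ and of the oscillation maximum used. Bueno {\it et al.}~\cite{Bueno} found a baseline-independent sensitivity for a neutrino factory at fixed muon power, and the same kinematics underlies the $\beta$-beam quality factor~\cite{Zucchelli}. Coloma {\it et al.}~\cite{Coloma} observed at leading order that the error on $\delta$ is flat in $\delta$ if the atmospheric phase is $\pi/4$ or $3\pi/4$, and that discovery and precision favor different settings.

The most general limits so far come from the quantum Fisher information~\cite{Ignoti,Yadav,Huang}, which has been compared with the information in the event spectra of particular experiments~\cite{Chundawat,Lu}. These limits hold per event rather than per exposure, and flavor measurements at the first maximum fall far below them. We know of no earlier limit per exposure that holds for all setups and is shown to be nearly attainable.

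Our aims are
\begin{enumerate}
\item To bound the sensitivity to $\delta$ of every superbeam experiment in terms of its exposure. See Section~3.
\item To construct setups that nearly reach the bounds, with exact probabilities in matter. See Section~4.
\item To find how close wide and narrow band beams come to the optimum, and where the optimum lies if there are backgrounds. See Section~5.
\item To compare with the quantum limit and with a neutrino factory. See Section~6.
\end{enumerate}
No simulation is used. All numbers that are not cited are evaluations of the formulas given.

\section{Analysis Techniques}

\subsection{Experiments and Performance Indicators}

We decompose an experiment into \emph{lines}. A line $j$ has a definite energy $E_j$, baseline $L_j$, matter profile and polarity ($\nu$ or $\bar\nu$). It would give $N_j$ charged-current events for full flavor conversion and perfect efficiency. Sums over $j$ may be integrals, so continuous spectra and multiple detectors are included.

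The data are independent Poisson counts with means
\begin{equation}
\lambda_i=\sum_j K_{ij}N_j\,[P_j(\delta)+B_j],\qquad K_{ij}\ge0,\qquad \sum_iK_{ij}\le1 .
\end{equation}
Here $P_j$ is the appearance probability, $K$ describes efficiencies and smearing, and $B_j\ge0$ is a background independent of $\delta$. The Cauchy--Schwarz inequality in each bin bounds the Fisher information:
\begin{equation}
I(\delta)\equiv\sum_i\frac{(\partial_\delta\lambda_i)^2}{\lambda_i}\le\sum_jN_jF_j,
\qquad F_j=\frac{(\partial_\delta P_j)^2}{P_j+B_j}.
\label{eq:dp}
\end{equation}
Equality holds for an \emph{ideal} detector, which is fully efficient and separates the lines. Further backgrounds and marginalization over other parameters can only lower $I$.

The large-sample error is $\sigma_\delta=I^{-1/2}$. We use two indicators. The \emph{precision} is measured by $\min_\delta I(\delta)$, which gives the worst-case error. The \emph{discovery potential} is measured by $\min\{I(0),I(\pi)\}$, since for large samples the CP fraction at $n\sigma$ is $1-(n/\pi)[I(0)^{-1/2}+I(\pi)^{-1/2}]$ in the absence of degenerate solutions.

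\subsection{Oscillation Amplitudes}

Let $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and $\Delta_{ij}=\Delta m^2_{ij}L/4E$, and define
\begin{equation}
\Delta=\Delta_{31}-s_{12}^2\Delta_{21},\quad
\epsilon=\Delta_{21}\sin2\theta_{12},\quad
\kappa=\Delta_{21}\cos2\theta_{12},\quad
v=\tfrac12VL ,
\end{equation}
where $V$ is the matter potential. It is known that $\theta_{23}$ and $\delta$ can be rotated out of the evolution for any matter profile~\cite{YKT}. In the rotated basis $|1\rangle,|2\rangle,|3\rangle$, with distance $x\in[0,1]$ in units of $L$, the Hamiltonian is $H_0+H_1$ up to a multiple of the identity, where
\begin{equation}
H_0=2\Delta|n\rangle\langle n|+2v(x)|1\rangle\langle1|+2\kappa|2\rangle\langle2|,\qquad
H_1=\epsilon\,(|u\rangle\langle2|+|2\rangle\langle u|),
\end{equation}
with $|u\rangle=c_{13}|1\rangle-s_{13}|3\rangle$ and $|n\rangle=s_{13}|1\rangle+c_{13}|3\rangle$. In terms of its evolution matrix $S$,
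\begin{equation}
P(\nu_\mu\to\nu_e)=|c_{23}S_{12}+s_{23}e^{-i\delta}S_{13}|^2=a^2+b^2+2ab\cos\varphi,\qquad \varphi=\delta+\psi .
\label{eq:P}
\end{equation}
Here $a=s_{23}|S_{13}|$ is the atmospheric amplitude, $b=c_{23}|S_{12}|$ is the solar amplitude, and $\psi=\arg(S_{12}/S_{13})$. For antineutrinos $v$ and $\delta$ change sign, so the last form of Eq.~(\ref{eq:P}) holds with $\psi=-\arg(S_{12}/S_{13})$. The $\nu_e\to\nu_\mu$ probability has the same form with $b=c_{23}|S_{21}|$.

Let $S^0$ be the evolution under $H_0$. The usual expansion in $\Delta m^2_{21}$~\cite{Akhmedov} starts from the identity
\begin{equation}
S(1,0)-S^0(1,0)=-i\int_0^1S(1,x)\,H_1\,S^0(x,0)\,dx ,
\label{eq:duh}
\end{equation}
which we use without truncation. By unitarity, $\|S-S^0\|\le\epsilon$. Since $S^0$ does not mix $|2\rangle$ with the other states,
\begin{equation}
|S_{12}|^2+|S_{32}|^2\le\epsilon^2,\qquad |S_{21}|^2+|S_{23}|^2\le\epsilon^2 .
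\label{eq:speed}
\end{equation}

For numerical statements we take values close to the global fit~\cite{NuFIT},
\begin{equation}
s_{12}^2=0.31,\quad s_{13}^2=0.022,\quad \Delta m^2_{21}=7.5\cdot10^{-5}\,\mathrm{eV}^2,\quad \Delta_{21}/|\Delta|=0.03 ,
\label{eq:par}
\end{equation}
and $s_{23}^2=0.5$ unless a range is given.

\section{Limits for an Arbitrary Experiment}

\subsection{Bounds on the Information}

Define
\begin{equation}
Q=4c_{23}^2\sum_jN_j\epsilon_j^2=1.55\cdot10^{-8}\sum_jN_j\left(\frac{L_j/\mathrm{km}}{E_j/\mathrm{GeV}}\right)^2 .
\label{eq:Q}
\end{equation}

\medskip\noindent
{\bf Result 1.} {\it For every experiment, every matter profile and all values of the oscillation parameters,}
\begin{equation}
I(\delta)\le Q,\qquad
\langle I\rangle\equiv\int_0^{2\pi}\frac{d\delta}{2\pi}\,I(\delta)\le\frac Q2,\qquad
\sum_{k=0}^3I\Big(\delta+\frac{k\pi}2\Big)\le(1+\sqrt2)\,Q .
\label{eq:main}
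\end{equation}

To prove this, consider one line with $ab>0$; other lines have $F=0$. Let $\tilde a^2\ge\tilde b^2$ be the roots in $X$ of
\begin{equation}
(X-a^2)(X-b^2)=BX .
\label{eq:roots}
\end{equation}
Then $\tilde a\tilde b=ab$, $\tilde a^2+\tilde b^2=a^2+b^2+B$, and $\tilde b\le\min(a,b)$. Equation~(\ref{eq:speed}) gives $\tilde b\le c_{23}\epsilon$. With $q=\tilde b/\tilde a\le1$,
\begin{equation}
F=\frac{4\tilde b^2\sin^2\varphi}{1+q^2+2q\cos\varphi}.
\label{eq:F}
\end{equation}
For $q=1$ this is $2\tilde b^2(1-\cos\varphi)$, which also defines $F$ at $\varphi=\pi$.

The denominator equals $\sin^2\varphi+(q+\cos\varphi)^2$, so $F\le4\tilde b^2$. Next, the Poisson kernel gives
\[
\left\langle\frac{\cos k\varphi}{1+q^2+2q\cos\varphi}\right\rangle=\frac{(-q)^k}{1-q^2}.
\]
Using $4\sin^2\varphi=2-2\cos2\varphi$ and $4\sin^2\varphi\cos2\varphi=2\cos2\varphi-1-\cos4\varphi$, we obtain two sum rules, also valid at $q=1$:
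\begin{equation}
\langle F\rangle=2\tilde b^2,\qquad \langle F\cos2\varphi\rangle=-(1-q^2)\,\tilde b^2 .
\label{eq:sum}
\end{equation}
Finally,
\begin{equation}
F(\varphi)+F(\varphi+\pi)=\frac{8\tilde b^2(1+q^2)\sin^2\varphi}{(1-q^2)^2+4q^2\sin^2\varphi}
\label{eq:opp}
\end{equation}
is concave in $\sin^2\varphi$. The sum over four equally spaced phases is therefore largest at $\sin^2\varphi=1/2$, where it equals $8\tilde b^2(1+q^2)/(1+q^4)\le4(1+\sqrt2)\,\tilde b^2$. Inserting these estimates in Eq.~(\ref{eq:dp}) proves Eq.~(\ref{eq:main}).

The bound on $\langle I\rangle$ also limits biased estimators and small samples, by the van Trees argument~\cite{vanTrees}. Let $\hat\delta$ be any estimator and $C=\mathrm E\cos(\hat\delta-\delta)$, where the mean is over the data and over uniform $\delta$. Integration by parts in $\delta$ gives $C=\mathrm E[\sin(\hat\delta-\delta)\,\partial_\delta\ln\ell]$, with $\ell$ the likelihood. Hence $C^2\le(1-C^2)\langle I\rangle$, or
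\begin{equation}
C^{-2}-1\ge2/Q .
\end{equation}
For small errors the left side is the mean squared error.

\subsection{From Event Numbers to Exposure}

Consider a parent of mass $m$, energy $E_P=\gamma m$ and velocity $\beta_P$, which emits a neutrino of energy $E^*$ isotropically in its rest frame. At an angle $\theta$ to its direction, the neutrino energy is $E=E^*/[\gamma(1-\beta_P\cos\theta)]$ and the fluence per decay is $(E/E^*)^2/4\pi L^2$. The factor $(E/L)^2$ cancels against $\epsilon^2$. For a detector with $n_T$ nucleons and cross section $\sigma(E)$ per nucleon,
\begin{equation}
Q=\frac{c_{23}^2\sin^22\theta_{12}\,(\Delta m^2_{21})^2}{16\pi}\;n_T\sum_{\rm decays}\frac{\sigma(E)}{E^{*2}} .
\label{eq:decays}
\end{equation}
Contributions of several detectors add. The baseline has dropped out, and the angle enters only through $\sigma(E)$.

Let $\sigma(E)\le\sigma_0E$. We always have $E\le2E^*E_P/m$, and for pions $m_\pi E^*=(m_\pi^2-m_\mu^2)/2$. Let $f$ be the total energy of the decaying pions divided by the energy delivered to the target. Unless the pions are reaccelerated, $f\le1$. Then $n_T\sum E_P=f\Lum/m_N$, with $m_N$ the mass per nucleon, and Eq.~(\ref{eq:decays}) gives the following.

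\medskip\noindent
{\bf Result 2.} {\it For neutrinos from pion decay, with any pion spectrum, focusing, baselines and off-axis angles,}
\begin{equation}
\begin{split}
Q&\le\frac{c_{23}^2\sin^22\theta_{12}\,(\Delta m^2_{21})^2}{4\pi m_N\,(m_\pi^2-m_\mu^2)}\;\sigma_0f\Lum\\
&=2.2\cdot10^4\,f\;\frac{\sigma_0}{10^{-38}\,\mathrm{cm^2/GeV}}\;\frac{\Lum}{\mathrm{Mt\,MW\,10^7\,s}}\, .
\end{split}
\label{eq:exp}
\end{equation}

For a collinear beam, an on-axis detector and $\sigma=\sigma_0E$, this is an equality up to the factor $(1+\beta_P)/2$, which exceeds $0.999$ for $E\ge1$~GeV. If the two polarities have different slopes, $\sigma_0$ may be taken as their mean, weighted by the pion energy spent in each. Other parents add their own terms to Eq.~(\ref{eq:decays}).

For a linear cross section, moving off axis multiplies the contribution of a pion to $Q$ by about $1/(1+\gamma^2\theta^2)$. This is $1/2$ for the pions that form the off-axis peak, which helps explain the preference of Ref.~\cite{BHMW} for on-axis operation.

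\subsection{Impact of Other Channels}

Detecting $\nu_\mu$ and $\nu_\tau$ as well adds little. Up to a rotation independent of $\delta$, their amplitudes are $c_{23}S_{22}+s_{23}e^{-i\delta}S_{23}$ and $c_{23}e^{i\delta}S_{32}+s_{23}S_{33}$. For any amplitude $A$ one has $(\partial_\delta|A|^2)^2/|A|^2\le4|\partial_\delta A|^2$. If their cross sections do not exceed $\sigma$, these channels therefore add at most $4s_{23}^2|S_{23}|^2+4c_{23}^2|S_{32}|^2$ to $F$.

We show in the Appendix that $|S_{23}|,|S_{32}|\le\xi\epsilon$, where $\xi=\min\{1,\;s_{13}+\frac12\sin2\theta_{13}\max|v|\}$. With Eq.~(\ref{eq:speed}), the information from all flavors obeys
\begin{equation}
I_{\rm all}\le Q\,(1+\xi^2\tan^2\theta_{23}),\qquad
\langle I_{\rm all}\rangle\le\frac Q2\left[1+\xi^2(1+2\tan^2\theta_{23})\right].
\label{eq:all}
\end{equation}
For $|v|\le0.4$ we have $\xi^2\le0.043$. From here on, $I$ refers to the appearance channel.

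\section{Experiments with a Few Beam Energies}

We now show that the limits are nearly attained. We take a single ideal detector, no background, constant density, either mass ordering, and
\begin{equation}
0\le v\le0.4,\qquad 0.4\le s_{23}^2\le0.6 .
\label{eq:range}
\end{equation}
For a density of $2.85\,\mathrm{g/cm^3}$ this covers $L\le1450$~km, which includes all superbeam baselines in the final comparison of Ref.~\cite{BHMW}. Monochromatic beams were proposed for the measurement of $\delta$ in Ref.~\cite{mono}, where it is also noted that the interference is enhanced if $a$ and $b$ are similar.

\medskip\noindent
{\bf Result 3.} {\it For the parameters of Eqs.~(\ref{eq:par}) and (\ref{eq:range}), there are setups with the performance listed in Table~\ref{tab}. Hence, at each such baseline, the suprema over all experiments satisfy}
\begin{equation}
0.44\le\sup\frac{\min_\delta I(\delta)}{Q}\le\frac12,\qquad
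0.85\le\sup\frac{\min\{I(0),I(\pi)\}}{Q}\le1 .
\label{eq:opt}
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{llcccl}
\hline
Setup & Indicator & $v\le0.4$ & $v=0$ & Limit & Energies [GeV]\\
\hline
A & $\min I/Q$ & 0.44 & 0.48 & 0.5 & $\nu$: 1.1, 1.3;\ \ $\bar\nu$: 1.3, 1.6\\
B & $\min I/Q$ & 0.41 & 0.45 & 0.5 & $\nu$: 1.5, 3.6;\ \ $\bar\nu$: 2.0, 9\\
C & $\min I/Q$ & 0.31 & 0.34 & 0.5 & $\nu$: 1.7, 4.8\\
D & $I(0)/Q=I(\pi)/Q$ & 0.85 & 0.93 & 1 & $\nu$: 2.6\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab} Proven lower bounds for the four setups, and the upper limit for any experiment. The energies are approximate values for $L=1290$~km, normal ordering and $s_{23}^2=0.5$. They are not used in the derivation.}
\end{table}

\subsection{Calculation Details}

It suffices to treat the normal ordering. Complex conjugation of $S$ reverses the signs of $\Delta$, $v$, $\kappa$ and $\epsilon$. The inverted ordering is therefore obtained by $\nu\leftrightarrow\bar\nu$, $\delta\to\delta+\pi$ and $\kappa\to-\kappa$, and our estimates involve only $|\kappa|$.

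With upper signs for neutrinos, define
\begin{equation}
\omega=\Delta\mp v\cos2\theta_{13},\qquad
\Omega=\sqrt{\omega^2+v^2\sin^22\theta_{13}},\qquad
y=\psi-vc_{13}^2 .
\end{equation}
Note that $\Omega^2-\omega^2\le0.014$, and that $y$ differs from $\psi$ by the same constant for all lines. Let $\rho=\epsilon/(\Delta\sin2\theta_{13})=0.0946$ and $\sinc x=\sin x/x$. In the Appendix we show that, for $0<\Delta\le4.04$, the exact amplitudes satisfy
\begin{align}
&0.94\le|S_{12}|/\epsilon\le1, \label{eq:L1}\\
&\big|\,|S_{13}|/\epsilon-|\sinc\Omega|/\rho\,\big|\le0.011, \label{eq:L2}\\
&y=\pm\omega+\arg(\sin\Omega)+\zeta\pmod{2\pi},\qquad|\zeta|\le0.08, \label{eq:L3}
\end{align}
where the last statement requires $|S_{13}|\ge0.75\,\epsilon$. All lines below have $0.42\le\omega\le3.65$, which lies in this range of $\Delta$.

We describe the division of the beam by
\begin{equation}
W=\sum_jN_jb_j^2,\qquad w_j=N_jb_j^2/W,\qquad r_j=b_j/a_j .
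\end{equation}
Any weights $w_j$ can be arranged through the running times. Equation~(\ref{eq:L1}) gives $4W\ge0.8836\,Q$. In vacuum $|S_{12}|=c_{13}\sin2\theta_{12}\sin\Delta_{21}$ with $\Delta_{21}\le0.11$, so $4W\ge0.974\,Q$; this yields the column $v=0$ of Table~\ref{tab}. For later use we keep a background $h_j=B_j/a_j^2$ in the expression for the information:
\begin{equation}
I=4W\sum_j\frac{w_j\sin^2\varphi_j}{1+r_j^2+h_j+2r_j\cos\varphi_j}.
\label{eq:Iw}
\end{equation}

\subsection{Lines on the Flanks of the First Minimum}

Setup A uses lines with $a=b$. This means $|S_{13}|=\cot\theta_{23}|S_{12}|$, and the right side lies between $0.767\,\epsilon$ and $1.225\,\epsilon$. By Eq.~(\ref{eq:L2}), $|S_{13}|\le0.011\,\epsilon$ at $\Omega=\pi$, while $|S_{13}|\ge1.37\,\epsilon$ at $\Omega=\pi\pm0.5$. By continuity, each polarity has a line with $a=b$ on each side of $\Omega=\pi$.

At these four lines, Eq.~(\ref{eq:L2}) gives $0.18\le|\sin\Omega|\le0.426$, and $\Omega-\omega\le0.003$. By Eq.~(\ref{eq:L3}), one neutrino line has $y\in(0.09,0.53)$ and the other has $\pi-y\in(0.09,0.53)$. The same holds for $-y$ on the antineutrino lines. Thus there is one point $e^{iy_j}$ in each open quadrant.

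Choose the ratio of the two weights within each polarity so that $\sum w_j\cos y_j$ vanishes for that polarity. Then choose the ratio between the polarities so that $\sum_jw_j\sin y_j=0$. It follows that $\sum_jw_je^{i\varphi_j}=0$ for all $\delta$. With $r_j=1$ and $h_j=0$,
\begin{equation}
\lambda_j=2Ww_j(1+\cos\varphi_j),\qquad
I=2W\sum_jw_j(1-\cos\varphi_j)=2W\ge0.44\,Q .
\label{eq:A}
\end{equation}
The information is exactly independent of $\delta$.

\subsection{Lines on the First Peak}

For $0.42\le\omega\le2.44$ we have $\sin\Omega>0$ and $|S_{13}|>2.7\,\epsilon$, so Eq.~(\ref{eq:L3}) applies. By continuity, every value of $\pm y$ in $[0.5,3\pi/4]$ is taken at some $\omega\le|y|+0.08$. At that line, Eqs.~(\ref{eq:L1}) and (\ref{eq:L2}) give $r\le1.225/(\rho^{-1}\sinc\Omega-0.011)$, which increases with $\Omega$. We need the values
\begin{equation}
\begin{array}{c|ccccc}
|y|\le & 0.5 & \pi/4 & \pi/2 & 0.5+\pi/2 & 3\pi/4\\ \hline
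r\le & 0.124 & 0.133 & 0.193 & 0.301 & 0.44
\end{array}
\end{equation}

Consider two lines with phases $\varphi$ and $\varphi+\pi$, and weights such that $wr=w'r'$. In the weighted mean of their denominators in Eq.~(\ref{eq:Iw}), the cosines cancel and the mean of $r^2$ is $rr'$. By the convexity of $1/x$, the pair contributes
\begin{equation}
I_{\rm pair}\ge\frac{4W(w+w')\sin^2\varphi}{1+rr'+\bar h},
\label{eq:pair}
\end{equation}
where $\bar h$ is the weighted mean of $h$ and $h'$.

Setup B consists of two such pairs, $y=(\pi/4,-3\pi/4)$ and $y=(3\pi/4,-\pi/4)$, each with total weight $1/2$. In vacuum these are essentially the phases singled out in Ref.~\cite{Coloma}. The factors $\sin^2\varphi$ of the two pairs add up to one, and $rr'\le0.059$. Therefore $I\ge2W/1.059\ge0.41\,Q$ for all $\delta$.

Setup C uses a single polarity, which may be either one. It has equal weights at $|y|=0.5$ and $|y|=0.5+\pi/2$. Let $\varphi$ be the phase of the first line. Convexity with weights $\sin^2\varphi$ and $\cos^2\varphi$ gives
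\begin{equation}
I\ge\frac{2W}{1+\max r_j^2+\sin2\varphi\,(r_1\sin\varphi\mp r_2\cos\varphi)}
\ge\frac{2W}{1+\max r_j^2+\sqrt{r_1^2+r_2^2}} .
\end{equation}
The last denominator is at most $1.417$, so $I\ge0.31\,Q$.

Setup D is a single neutrino line with $\psi=\pi/2$, so that $1.17\le y\le\pi/2$. It has $I(0)=I(\pi)=4W/(1+r^2)\ge0.85\,Q$. This completes the proof of Result~3.

\subsection{Discovery versus Precision}

Suppose an experiment matches the guarantee of setup D, so that $I(0),I(\pi)\ge0.85\,Q$. The third bound in Eq.~(\ref{eq:main}) then gives
\begin{equation}
\min_\delta I\le\tfrac12\,(1+\sqrt2-1.70)\,Q<0.36\,Q ,
\end{equation}
which is below the values for setups A and B. No experiment is optimal for both indicators. The conflict seen for narrow beams in Ref.~\cite{Coloma} thus persists for every spectrum and every combination of baselines.

\section{Experiments with Wide and Narrow Band Beams}

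\subsection{Calculation Details}

In this section only, we use the standard leading-order probability~\cite{Cervera} in vacuum,
\begin{equation}
P=a_0^2\sin^2\Delta+b^2+2a_0b\sin\Delta\cos(\Delta\pm\delta),
\label{eq:LO}
\end{equation}
with $a_0=s_{23}\sin2\theta_{13}$ and $b=c_{13}c_{23}\epsilon$. Then $\psi=\pm\Delta$ modulo $\pi$, $4W=c_{13}^2Q$, and $r=r_0\Delta/|\sin\Delta|$ with $r_0=c_{13}\rho\cot\theta_{23}=0.0935$. We rate a spectrum by
\begin{equation}
\eta=\frac{\min_\delta I}{2W},
\end{equation}
which is at most one by Eq.~(\ref{eq:sum}).

\subsection{Role of the Band Width}

Consider a narrow band beam confined to $|\Delta-\pi/2|\le0.5$, so that $r\le0.221$. For an upper bound we may drop the background. At $\delta=\pm\pi/2$ we have $\sin^2\varphi=\cos^2\Delta$, and Eq.~(\ref{eq:opp}) gives
\begin{equation}
\eta\le\sum_jw_j\frac{2(1+r_j^2)}{(1-r_j^2)^2}\cos^2\Delta_j\le2.4\sum_jw_j\Big(\Delta_j-\frac\pi2\Big)^2 .
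\end{equation}
A weighted r.m.s.\ spread of 20\% around the first maximum implies $\eta\le0.24$.

Now consider a WBB with weight density $(\pi-\Delta)/\pi^2$ on $0<\Delta<\pi$ in each polarity, an ideal detector and no background. Pair the neutrinos at $\Delta=x$ with the antineutrinos at $\Delta=\pi-x$. Their phases differ by $\pi$, their weights satisfy $wr=w'r'$, and their total density is $1/\pi$. Since $\sin x\ge x(\pi-x)/\pi$, we have $rr'\le\pi^2r_0^2/[x(\pi-x)]$. Equation~(\ref{eq:pair}) then gives, for every $\delta$,
\begin{equation}
\begin{split}
\frac{I}{2W}&\ge\frac2\pi\int_0^\pi\frac{\sin^2(\delta+x)}{1+rr'}\,dx
\ge1-\frac2\pi\int_0^\pi\frac{\pi^2r_0^2\,dx}{\pi^2r_0^2+x(\pi-x)}\\
&=1-\frac{4r_0^2}{k}\ln\frac{k+1}{k-1}>0.83 ,\qquad k=\sqrt{1+4r_0^2}\, .
\end{split}
\end{equation}
The worst-case error of this WBB is thus within 10\% of that of any experiment with the same $Q$. Removing a high-energy tail lowers $\eta$ by at most twice the weight removed, because $F\le4b^2$.

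\subsection{Impact of Backgrounds}

Let the background be a fixed fraction of the unoscillated rate, $B_j=\beta a_0^2$. This is a simple model of the intrinsic $\nu_e$ component. The value $\beta=0.2$ corresponds to $B=0.86\%$.

\medskip\noindent
{\bf Result 4.} {\it For the probability (\ref{eq:LO}) and $0<\beta\le1/2$, the supremum over all spectra and baselines satisfies}
\begin{equation}
\frac1{1+2\beta+3\pi^2r_0^2/8}\le\sup\eta\le\frac1{1+2\beta},\qquad\frac{3\pi^2r_0^2}8<0.033 .
\label{eq:bg}
\end{equation}

The lower bound is given by setup B. Its lines have $\sin^2\Delta=1/2$, so $h=2\beta$ and $rr'=3\pi^2r_0^2/8$ in Eq.~(\ref{eq:pair}). The weights at $\Delta=\pi/4$ and $3\pi/4$ are in the ratio 3:1.

For the upper bound, let $t=2\beta/(1+2\beta)\le1/2$. The function $1-2t\cos2\delta$ is nonnegative and has mean one, so $\min_\delta I\le\langle(1-2t\cos2\delta)\,I\rangle$. For one line, put $p=1-q^2$ and $z=p\sin^2\Delta$. Since $F$ is even in $\varphi$, the sum rules (\ref{eq:sum}) give
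\begin{equation}
\langle(1-2t\cos2\delta)F\rangle=2\tilde b^2\,(1+tp\cos2\Delta)=2\tilde b^2\,[1+t(p-2z)] .
\end{equation}
Equation~(\ref{eq:roots}) and $b\ge\tilde b$ imply $\tilde a^2-a^2=B/(1-b^2/\tilde a^2)\ge B/p$. Hence
\begin{equation}
\frac{\tilde b^2}{b^2}=\frac{a^2}{\tilde a^2}\le\frac{z}{z+\beta}.
\label{eq:btilde}
\end{equation}
Using $(1-t)\beta=t/2$ and $p\le1$, we find
\begin{equation}
1-t-\frac{z\,[1+t(p-2z)]}{z+\beta}
=\frac{t\,[1-2z(1+p-2z)]}{2(z+\beta)}
\ge\frac{t\,(1-2z)^2}{2(z+\beta)}\ge0 .
\label{eq:slack}
\end{equation}
Summing over the lines gives $\eta\le1-t=1/(1+2\beta)$, as claimed.

Equation~(\ref{eq:slack}) also shows that a spectrum can approach the upper bound only if its weight is concentrated near $z=1/2$. On the first peak, this is close to the half-height points of the atmospheric oscillation. For the WBB above, Eqs.~(\ref{eq:sum}) and (\ref{eq:btilde}) give
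\begin{equation}
\eta\le\frac1\pi\int_0^\pi\frac{\sin^2x\,dx}{\sin^2x+\beta}=1-\sqrt{\frac\beta{1+\beta}}\, .
\end{equation}
At $\beta=0.2$ this WBB has $\eta<0.60$, setup B has $\eta>0.69$, and no spectrum exceeds $0.72$.

\section{Physics Comparison}

\subsection{Scaling with Exposure}

For $\sigma_0=10^{-38}\,\mathrm{cm^2/GeV}$ and $\Lum$ in units of $\mathrm{Mt\,MW\,10^7\,s}$, Results 1 and 2 give
\begin{equation}
\sigma_\delta\ge\frac{0.38^\circ}{\sqrt{f\Lum}}\quad\text{for every }\delta,\qquad\qquad
\max_\delta\sigma_\delta\ge\frac{0.54^\circ}{\sqrt{f\Lum}}\, .
\end{equation}
For an ideal on-axis beam and a linear cross section, setup A comes within 7\% of the worst-case limit $\sqrt{2/Q}$, if $\sigma_0$ is the mean slope of the two polarities. The antineutrino cross section is the smaller one, so one may prefer to set $\sigma_0$ equal to the neutrino slope. Setup C, which needs no antineutrinos, is then within 28\% of the limit.

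A horn beam has $f$ well below one and is not perfectly focused. For such a beam, Eq.~(\ref{eq:Q}) gives a much stronger limit directly from the unoscillated spectrum. For example, $10^5$ fully converted events at $L/E=500$~km/GeV have $Q\simeq390$, so the worst-case error is at least $4.1^\circ$.

At the first vacuum maximum, Eq.~(\ref{eq:all}) allows at most $3.9\cdot10^{-3}$ per event from all flavors. The quantum Fisher information there is about $0.15$~\cite{Ignoti,Yadav}. Our limit is restricted to flavor measurements, and for these it is nearly forty times stronger. The gain per event at higher maxima~\cite{Ignoti} does not raise the limit per exposure, in agreement with the estimate of Ref.~\cite{Marciano}.

\subsection{Robustness}

All upper limits remain valid with systematic errors and parameter degeneracies. The lower bounds concern ideal setups, and several qualifications apply to them.

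\emph{Normalizations.} In setup A the total rate $\sum_j\lambda_j=2W$ does not depend on $\delta$. The mixed Fisher matrix element between $\delta$ and a common normalization, $\sum_j\partial_\delta\lambda_j$, therefore vanishes. At $a=b$ we also have $\partial P/\partial\theta_{23}=(\cot\theta_{23}-\tan\theta_{23})P$, so $\theta_{23}$ acts as a common normalization. Equation~(\ref{eq:A}) is unchanged if both are left free.

The two polarities may even have separate free normalizations. Let $W_\pm$ be their shares of $W$, and $m_\pm$ their weighted means of $e^{i\varphi_j}$. Marginalization subtracts $(\sum\partial_\delta\lambda_j)^2/\sum\lambda_j$ for each polarity, which leaves
\begin{equation}
I=\sum_\pm2W_\pm\frac{1-|m_\pm|^2}{1+\mathrm{Re}\,m_\pm}\ge0.73\cdot2W\ge0.32\,Q .
\end{equation}
Here we used $|m_\pm|\le\sin0.53$, $\sum_\pm W_\pm m_\pm=0$ and convexity.

\emph{Backgrounds and line widths.} Each line of setup A has zero rate at one value of $\delta$, where $I$ is defined by continuity. Even a small background or line width produces a narrow dip in $I$ at these four values. Setups B, C and D have $r\le0.44$, so their rates never vanish and their performance changes continuously. Setup B is thus a safer guide for a real beam than setup A.

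\emph{Other parameters.} The lines are tuned to assumed values of the other oscillation parameters and of the mass ordering. Apart from the cases just treated, the lower bounds take these values, the density and the energy scale as known. We have not optimized the determination of the ordering, for which Ref.~\cite{BHMW} found the largest advantage of the WBB. Nor do we claim that narrow lines can be produced with the same $f$ as a wide band.

\subsection{Comparison with a Neutrino Factory}

Result 1 holds equally for $\nu_e\to\nu_\mu$, and Eq.~(\ref{eq:decays}) holds for any unpolarized parent. The limit on $Q$ per unit parent energy is proportional to the mean of $1/(mE^*)$. For a pion this is $2/(m_\pi^2-m_\mu^2)$. In muon decay, the $\nu_e$ spectrum is $12x^2(1-x)$ with $x=2E^*/m_\mu$, and the mean is $4/m_\mu^2$. The ratio is
\begin{equation}
\frac{2(m_\pi^2-m_\mu^2)}{m_\mu^2}=1.49 .
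\end{equation}

Take equal detector masses and cross section slopes. Since $1.49\times0.5/0.44<1.7$, an ideal setup A with $1.7$ times the energy in decaying parents has a worst-case error no larger than that of the $\nu_e\to\nu_\mu$ and $\bar\nu_e\to\bar\nu_\mu$ channels of any unpolarized neutrino factory. This holds for all muon energies and baselines. A larger advantage of these channels over a real superbeam must come from the energy added by acceleration, or from the departure of the superbeam from the ideal.

\section{Summary}

Our answers to the questions raised in the introduction are:
\begin{enumerate}
\item The appearance information on $\delta$ is at most $Q$, and at most $Q/2$ on average, for any experiment and matter profile. For pion beams, $Q$ is bounded by the exposure as in Eq.~(\ref{eq:exp}), and this bound is essentially reached on axis.
\item At every baseline up to 1450~km, the best worst-case information lies between $0.44\,Q$ and $0.5\,Q$, and the best discovery potential between $0.85\,Q$ and $Q$. No experiment attains both optima.
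\item At leading order in vacuum and without background, a suitable WBB has at least 83\% of the optimal worst-case information. In this setting, the preference of Ref.~\cite{BHMW} among three concepts extends to near-optimality among all of them.
\item In the same approximation with a flat background, four lines at half height are optimal to about 3\%. For a background near 1\% they outperform that WBB.
\item Per unit energy of decaying parents, the limit for the $\nu_e\to\nu_\mu$ channel of a neutrino factory is $1.49$ times that for a superbeam.
\end{enumerate}

\appendix
\section{More Details on the Amplitudes in Matter}

Let $g=\sin2\theta_{13}\max|v|$. The only off-diagonal element of $H_0$ in the basis $|u\rangle,|2\rangle,|n\rangle$ is $\langle u|H_0|n\rangle=v\sin2\theta_{13}$. Since $|\langle u|3\rangle|=s_{13}$, it follows that $|\langle u|S^0(x,0)|3\rangle|\le s_{13}+gx$. Equation~(\ref{eq:duh}) gives
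\begin{equation}
S_{k3}-S^0_{k3}=-i\epsilon\int_0^1S_{k2}(1,x)\,\langle u|S^0(x,0)|3\rangle\,dx .
\end{equation}
We have $|S_{22}(1,x)|\le1$, and Eq.~(\ref{eq:speed}) applied to the interval $[x,1]$ gives $|S_{12}(1,x)|\le\epsilon(1-x)$. Therefore
\begin{equation}
|S_{23}|\le\epsilon\Big(s_{13}+\frac g2\Big),\qquad
|S_{13}-S^0_{13}|\le\epsilon^2\Big(\frac{s_{13}}2+\frac g6\Big).
\label{eq:S3}
\end{equation}
The Hamiltonian is real and symmetric, so $S^T$ is the evolution matrix for the reversed profile. The first bound thus also holds for $S_{32}$. With Eq.~(\ref{eq:speed}), this proves the claim used in Section~3.3.

Now let $v$ be constant and of either sign, with $|v|\le0.4$ and $0<\Delta\le4.04$. Then
\[
s_{13}\le0.1484,\qquad g\le0.1174,\qquad\epsilon\le0.1122,\qquad|\kappa|\le0.0461 .
\]
Exponentiating the $2\times2$ block of $H_0$ gives
\begin{equation}
S^0_{13}=-i\,e^{-i(\Delta+v)}\,\frac\epsilon\rho\,\sinc\Omega ,
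\label{eq:S130}
\end{equation}
where $\Omega^2=\omega^2+g^2$ and $\omega=\Delta-v\cos2\theta_{13}$. By Eq.~(\ref{eq:S3}), $|S_{13}-S_{13}^0|\le0.0106\,\epsilon$. This proves Eq.~(\ref{eq:L2}).

Only odd orders in $H_1$ contribute to the Dyson series of $S_{12}$. The orders beyond the first sum to at most $\sinh\epsilon-\epsilon\le0.0022\,\epsilon$. The first order is
\[
-i\epsilon\int_0^1\langle1|e^{-iH_0x}|u\rangle\,e^{-2i\kappa(1-x)}\,dx .
\]
Put $v'=vc_{13}^2$, so that $\langle u|H_0|u\rangle=2v'$. Integrating the equation of motion for the $n$ component gives $|\langle n|e^{-iH_0x}|u\rangle|\le gx$. Inserting this in the equation for the $u$ component gives $|\langle u|e^{-iH_0x}|u\rangle-e^{-2iv'x}|\le g^2x^2/2$. Since $\langle1|=c_{13}\langle u|+s_{13}\langle n|$,
\begin{equation}
\begin{split}
S_{12}&=-i\epsilon\left[c_{13}\,e^{-i(v'+\kappa)}\sinc(v'-\kappa)+R\right],\\
|R|&\le\frac{s_{13}g}2+\frac{g^2}6+0.0022\le0.0133 .
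\end{split}
\label{eq:S12}
\end{equation}
We have $|v'-\kappa|\le0.438$, so $c_{13}\sinc(v'-\kappa)\ge0.957$. Together with Eq.~(\ref{eq:speed}), this proves Eq.~(\ref{eq:L1}).

Finally, let $|S_{13}|\ge0.75\,\epsilon$. Since $\Delta+v-v'=\omega+v'$, Eqs.~(\ref{eq:S130}) and (\ref{eq:S12}) show that $\arg(S_{12}/S_{13})$ differs from $\omega+v'+\arg(\sin\Omega)$, modulo $2\pi$, by at most
\[
|\kappa|+\arcsin\frac{0.0133}{0.957}+\arcsin\frac{0.0106}{0.75}<0.08 .
\]
For neutrinos this is Eq.~(\ref{eq:L3}). For antineutrinos both $v$ and the definition of $\psi$ change sign. The shift $v'$ is therefore the same as for neutrinos, while $\omega$ enters with the opposite sign.

\begin{thebibliography}{99}
\bibitem{HK} K.~Abe {\it et al.} (Hyper-Kamiokande), arXiv:2505.15019.
\bibitem{review} {\it To Precision PMNS Measurements and Beyond: the status and prospects of long-baseline neutrino oscillation experiments}, arXiv:2612.18576.
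\bibitem{BHMW} V.~Barger, P.~Huber, D.~Marfatia and W.~Winter, {\it Which long-baseline neutrino experiments are preferable?}, hep-ph/0703029.
\bibitem{BHMW0} V.~Barger, P.~Huber, D.~Marfatia and W.~Winter, hep-ph/0610301.
\bibitem{Bass} M.~Bass {\it et al.}, arXiv:1311.0212.
\bibitem{second} P.~Coloma and E.~Fern\'andez-Mart\'inez, arXiv:1110.4583.
\bibitem{Ciuffoli} E.~Ciuffoli, arXiv:2608.17676.
\bibitem{Marciano} W.~J.~Marciano, hep-ph/0108181.
\bibitem{Bueno} A.~Bueno, M.~Campanelli, S.~Navas-Concha and A.~Rubbia, hep-ph/0112297.
\bibitem{Zucchelli} P.~Zucchelli, Phys.\ Lett.\ B {\bf 532}, 166 (2002); M.~Apollonio {\it et al.}, hep-ph/0210192.
\bibitem{Coloma} P.~Coloma, A.~Donini, E.~Fern\'andez-Mart\'inez and P.~Hern\'andez, arXiv:1203.5651.
\bibitem{Ignoti} M.~Ignoti, C.~Frugiuele, M.~G.~A.~Paris and M.~G.~Genoni, arXiv:2511.20148; C.~Frugiuele, M.~G.~Genoni, M.~Ignoti and M.~G.~A.~Paris, arXiv:2602.16534.
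\bibitem{Yadav} B.~Yadav, A.~Subba and Y.~Shi, arXiv:2602.05221.
\bibitem{Huang} J.~Huang, T.~Ohlsson, S.~Vihonen and S.~Zhou, arXiv:2606.28275.
\bibitem{Chundawat} N.~R.~S.~Chundawat, L.~A.~Delgadillo and Y.-F.~Li, arXiv:2605.30404.
\bibitem{Lu} J.~Lu, arXiv:2608.23654.
\bibitem{YKT} H.~Yokomakura, K.~Kimura and A.~Takamura, hep-ph/0207174.
\bibitem{Akhmedov} E.~K.~Akhmedov, R.~Johansson, M.~Lindner, T.~Ohlsson and T.~Schwetz, hep-ph/0402175.
\bibitem{NuFIT} I.~Esteban {\it et al.}, arXiv:2410.05380.
\bibitem{vanTrees} R.~D.~Gill and B.~Y.~Levit, Bernoulli {\bf 1}, 59 (1995).
\bibitem{mono} J.~Bernab\'eu, J.~Burguet-Castell, C.~Espinoza and M.~Lindroos, hep-ph/0505054; J.~Bernab\'eu and C.~Espinoza, arXiv:0712.1034.
\bibitem{Cervera} A.~Cervera {\it et al.}, hep-ph/0002108.
\end{thebibliography}

\end{document}
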